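# Parallel unprojection of non-Gorenstein divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neves and Papadakis proved that several Gorenstein divisors in a graded Gorenstein ring can be unprojected simultaneously if they satisfy a compatibility condition. They asked for a theory that also covers unprojections of types II and III. We give such a theory. It needs no grading, and it allows mixtures of types I, II, III and IV, of rational normal scrolls, and of divisors with canonical singularities. The compatibility condition only has to be checked in codimension two, where it is necessary and sufficient for the construction. The theorem is already new for one divisor: it shows that type IV unprojections are Gorenstein.

## 1. Introduction

### Previous results

Let $R$ be a Gorenstein ring and $I$ an ideal of pure height one. Unprojection adjoins the elements of $\operatorname{Hom}_R(I,R)$ to $R$, and one asks whether the new ring is Gorenstein. Reid posed the problem of finding a general theory [R1]; see also [P3]. To my knowledge, the best results are the following.

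* **Type I.** The answer is yes if $R/I$ is Gorenstein (Kustin–Miller [KM], Papadakis–Reid [PR]).
* **Type II.** Papadakis [P1] proved it for a particular family of ideals of $2\times2$ minors in a normal graded domain, and for complete intersection specialisations. Further explicit constructions appear in [Tay, Tak].
* **Type III.** Papadakis [P2] proved it for one generic family.
* **Type IV.** Here $R/I$ has finite colength in its normalisation, which is Gorenstein. Reid [R2] computed examples.
* **Several divisors.** Neves and Papadakis [NP, Theorem 2.3] treat a positively graded ring over a field and ideals $I_a$ of type I with $\operatorname{ht}(I_a+I_b)\ge2$. They require unprojection maps $\varphi_a$ of positive degree, and elements $C_{ab}\in R$ with $(\varphi_a+C_{ab})(I_a)\subset I_b$. This is the theorem used in later work such as [Pe1, Pe2]. Its extension to types II and III is posed as an open question in [NP, §1].

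### Definitions

Throughout, $R$ is a Noetherian Gorenstein ring of finite Krull dimension and $X=\operatorname{Spec}R$. We identify modules with quasi-coherent sheaves.

A *divisor ideal* is a proper ideal $I$ such that all associated primes of $R/I$ have height one, and $(R/I)_{\mathfrak p}$ is Gorenstein for all primes $\mathfrak p\supset I$ of height at most two. We do not assume that $R/I$ is Cohen–Macaulay (CM). Its non-Gorenstein locus $Z$ is closed of codimension at least three in $X$. Put
$$U=X\setminus Z,\qquad I^*=\operatorname{Hom}_R(I,R),\qquad \omega=\operatorname{Ext}^1_R(R/I,R).$$
Let $t\in I^*$ be the inclusion, so that $I^*/Rt=\omega$. Define
$$B=\Gamma(U,R/I),\qquad \omega^{[n]}=\Gamma(U,\omega^{\otimes n}),\qquad N=\bigoplus_{n\ge1}\omega^{[n]},\qquad G=R\oplus N.$$
Thus $B$ is the $S_2$-ification of $R/I$, and $N$ is the positive part of its canonical algebra. The *unprojection* of $I$ is
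$$\operatorname{Un}(I)=A/(t-1),\qquad\text{where}\quad A=\bigoplus_{n\ge0}\Gamma(U,\operatorname{Sym}^nI^*).$$
Remark 2.3 compares this with the usual definitions.

Let $F_n\subset\operatorname{Un}(I)$ be the image of $A_n$. By Lemma 2.2, $F_0=R$, $F_1=I^*$ and $F_n/F_{n-1}\subset\omega^{[n]}$. Call $I$ *full* if $G$ is a finitely generated $R$-algebra and $F_n/F_{n-1}=\omega^{[n]}$ for all $n\ge1$. Call $I$ *admissible* if it is full and $N$ is a CM $G$-module.

### Results

Let $I_1,\dots,I_m$ be divisor ideals with $\operatorname{ht}(I_a+I_b)\ge2$ for $a\ne b$. Objects attached to $I_a$ carry the index $a$. Put $S_a=\operatorname{Un}(I_a)$, with filtration $F^a_n$. Let $S$ be the $R$-module obtained from $\bigoplus_a S_a$ by identifying the $m$ copies of $R$. Then $R\subset S_a\subset S$ and $S/R=\bigoplus_a S_a/R$. Consider the condition:

> **(P)** For all $a\neq b$ and every prime $\mathfrak p\supset I_a+I_b$ of height two, $(\omega_a)_{\mathfrak p}$ is generated by the class of a homomorphism $(I_a)_{\mathfrak p}\to R_{\mathfrak p}$ with image in $(I_b)_{\mathfrak p}$.

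This is the condition of [NP], imposed only at primes of height two. It is vacuous if $\operatorname{ht}(I_a+I_b)\ge3$ for all $a\ne b$.

**Theorem 1.** *Suppose that all $I_a$ are full.*

1. *The module $S$ has a commutative $R$-algebra structure extending those of the $S_a$ if and only if* (P) *holds. The structure is unique, and*
$$F_i^aF_j^b\subset F_i^a+F_j^b\qquad(a\ne b).\tag{1.1}$$
*The algebra $S$ is the quotient of $S_1\otimes_R\dots\otimes_RS_m$ by one relation of the form* (1.1) *for each pair of generators from different factors.*

*Now suppose that* (P) *holds and that all $I_a$ are admissible.*

2. *The ring $S$ is Gorenstein. We have $\dim S\le\dim R$, with equality if $R$ is of finite type over a field.*
3. *Let $m\ge2$, let $T=S_1+\dots+S_{m-1}$, and let $J=\{x\in T: xI_m^*\subset T\}$. Then $J$ is a divisor ideal of $T$, and*
$$R/I_m\subset T/J\subset B_m,\qquad \operatorname{Hom}_T(J,T)=T+I_m^*,\qquad S=\operatorname{Un}(J).$$
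4. *Suppose that $R$ is positively graded over a field with canonical module $R(\kappa)$, that the $I_a$ are homogeneous, and that all $\omega_a^{[n]}$, $n\geq1$, lie in positive degrees. Then $S$ is positively graded with canonical module $S(\kappa)$.*

An ideal $\mathfrak h$ of a CM local ring $Q$ is *strongly CM* if the Koszul homology modules of a generating set are zero or maximal CM $Q/\mathfrak h$-modules. Complete intersections are examples. We write $\mu$ for the minimal number of generators.

**Theorem 2.** *A divisor ideal $I$ is admissible in each of the following cases.*

* **(a)** *$B$ is Gorenstein.*
* **(b)** *At each maximal ideal, $R/I$ is Gorenstein or has the form $Q/\mathfrak l$, where $Q$ is Gorenstein local and $\mathfrak l$ is geometrically linked to a strongly CM ideal. In addition, $\mu(\omega_{\mathfrak p})\le\max\{1,\operatorname{ht}\mathfrak p-2\}$ for all primes $\mathfrak p$ of $R$.*
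* **(c)** *$R/I$ is the homogeneous coordinate ring of a smooth rational normal scroll of dimension at least two.*
* **(d)** *$\operatorname{Spec}R/I$ is a complex variety with canonical singularities.*

*In cases* (a)–(c), *$G$ is generated in degree one.*

Case (a) contains type I, the generic type II of [P1], and type IV. Case (b) contains the type III of [P2]. Case (c) contains the classical type III example, the cubic scroll. Case (d) contains the cone over the Veronese surface.

Theorems 1 and 2 therefore contain [NP, Theorem 2.3] (see Remark 5.1) and answer the question of [NP]. Here is a special case.

**Corollary 3.** *Let $R$ be a normal Gorenstein domain. Let $I_1,\dots,I_m$ be divisor ideals, each of class* (a), (b) *or* (c), *with $\operatorname{ht}(I_a+I_b)\ge3$ for $a\neq b$. Then the subring $R[I_1^{-1},\dots,I_m^{-1}]$ of the fraction field is Gorenstein.*

If $R$ is positively graded over a field and $\dim R\ge3$, the height condition holds for any pairwise disjoint divisors of $\operatorname{Proj}R$.

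Case (a) has a converse.

**Theorem 4.** *Suppose that* (P) *holds and that each $\omega_a$ is an invertible $B_a$-module. Then all $I_a$ are full, and the following are equivalent: $S$ is Gorenstein; $S$ is CM; every $B_a$ is Gorenstein.*

We make no claim about divisors that fail to be Gorenstein in codimension one, such as degenerate specialisations in [P1, §3], or about residual ideals that violate the hypotheses of (b).

## 2. One divisor

For a closed set $Y\subset X$ and a module $M$ there is an exact sequence
$$0\to H^0_Y(M)\to M\to\Gamma(X\setminus Y,M)\to H^1_Y(M)\to0,$$
and $H^1(X\setminus Y,M)=H^2_Y(M)$. If $M$ is finite, then $H^i_Y(M)=0$ for all $i<k$ exactly when $\operatorname{depth}M_{\mathfrak p}\ge k$ for all $\mathfrak p\in Y$. We then say that $M$ has depth at least $k$ along $Y$. All our constructions commute with localisation of $R$.

**Lemma 2.1.** *Let $C$ be a finite $R$-algebra whose minimal primes contract to primes of height one. Then every prime of $C$ over $\mathfrak p$ has height $\operatorname{ht}\mathfrak p-1$. In particular, if $C$ is a CM ring, then $C_{\mathfrak p}$ is zero or a CM $R_{\mathfrak p}$-module of depth $\operatorname{ht}\mathfrak p-1$.*

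*Proof.* Let $\mathfrak P$ lie over $\mathfrak p$, and let $\mathfrak Q\subset\mathfrak P$ be a minimal prime, lying over $\mathfrak q$. Since $R$ is CM, hence universally catenary, the dimension formula [Ma, Theorem 15.6] gives $\operatorname{ht}(\mathfrak P/\mathfrak Q)=\operatorname{ht}(\mathfrak p/\mathfrak q)=\operatorname{ht}\mathfrak p-1$. ∎

**Lemma 2.2.** *Let $I$ be a divisor ideal.*

1. *We have $\omega^{[1]}=\omega$, $B=\operatorname{End}_R(\omega)$ and $\operatorname{ann}\omega=I$. Each $\omega^{[n]}$ is finite, its associated primes are the minimal primes of $I$, and*
$$\operatorname{depth}\omega^{[n]}_{\mathfrak p}\ge\min\{2,\operatorname{ht}\mathfrak p-1\}.\tag{2.1}$$
2. *We have $F_n\cong A_n$, $F_0=R$ and $F_1=I^*$. The ring $\bigoplus_n F_n/F_{n-1}$ is a graded subalgebra of $G$.*
3. *The objects $B$, $G$ and $A$ do not change if $Z$ is enlarged to a closed set of codimension at least three.*
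4. *The ideal $I$ is full if $G$ is generated in degree one. It is also full if $G$ is finitely generated and $H^2_Z(\omega^{[n]})=0$ for all $n\ge1$.*

*Proof.* (1) Along $Z$, the ring $R$ has depth at least three and the dual module $I^*$ has depth at least two. So $\omega=I^*/R$ has depth at least two along $Z$, and so does $\operatorname{Hom}(M,\omega)$ for every finite $M$. Over $U$, the module $\omega$ is invertible over $R/I$. Hence
$$\omega^{[1]}=\omega,\qquad B=\operatorname{End}(\omega),\qquad \omega^{[n]}=\operatorname{Hom}(\operatorname{Hom}(\omega^{\otimes n},\omega),\omega).$$
This gives (2.1) along $Z$. Over $U$ it holds because $R/I$ is CM there. The assertion on associated primes follows, and $\operatorname{ann}\omega=I$ because $I$ is unmixed.

(2) Localise at a point of $U$, and choose $\varphi\in I^*$ whose class generates $\omega\cong R/I$. The relations between $t$ and $\varphi$ are exactly $r\varphi=\varphi(r)t$ for $r\in I$. Thus
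$$\operatorname{Sym}I^*=R[t,y]/(ry-\varphi(r)t: r\in I).\tag{2.2}$$
The ideal here consists of the elements $yf-t\varphi(f)$ with $f\in I[t,y]$, where $\varphi$ acts on coefficients. If $tg=yf-t\varphi(f)$, then $f=tf'$ with $f'\in I[t,y]$, and so $g=yf'-t\varphi(f')$. Hence $t$ is a nonzerodivisor on $\operatorname{Sym}I^*$.

Over $U$ we therefore have exact sequences
$$0\to\operatorname{Sym}^{n-1}I^*\xrightarrow{\,t\,}\operatorname{Sym}^nI^*\to\omega^{\otimes n}\to0.\tag{2.3}$$
Taking sections gives exact sequences $0\to A_{n-1}\to A_n\to\omega^{[n]}$, compatible with products. Also $A_0=R$ and $A_1=I^*$ by depth. Since $A/(t-1)=\varinjlim(A_n,t)$, this proves (2).

(3) At a point of $U$ of height at least three, $R/I$ and $\omega^{\otimes n}$ have depth at least two. By (2.3), so does $\operatorname{Sym}^nI^*$. Sections therefore extend uniquely across the added set.

(4) The first assertion follows from (2). For the second, $H^1(U,R)=H^2_Z(R)=0$, and $H^1(U,\omega^{\otimes n})=0$ by hypothesis. Induction on (2.3) gives $H^1(U,\operatorname{Sym}^nI^*)=0$ for all $n$. Hence every map $A_n\to\omega^{[n]}$ is onto. ∎

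Note that in $\operatorname{Un}(I)$ the product of $r\in I$ and $\varphi\in I^*=F_1$ is $\varphi(r)\in R$.

**Remark 2.3.** If $R/I$ is Gorenstein and $\omega\cong R/I$, then (2.2) shows that $\operatorname{Un}(I)$ is the Kustin–Miller unprojection of [PR].

Suppose instead that $G$ is generated in degree one and that $I$ is principal at its minimal primes, as it is when $R$ is normal. The associated primes of $F_n$ have height at most one, and $F_n$ is free at such primes. So $\operatorname{Un}(I)$ embeds in the total quotient ring and equals $R[I^{-1}]$. This is the definition of the generic types II and III in [P1, P2].

## 3. The ring structure: proof of Theorem 1(1)

**Multiplication away from the intersections.** Let $Y=\bigcup_{a\ne b}V(I_a+I_b)$ and $X^\circ=X\setminus Y$. The open sets $X_a=X\setminus\bigcup_{b\ne a}V(I_b)$ cover $X^\circ$. We have $S=S_a$ over $X_a$, and $S=R$ over $X_a\cap X_b$ for $a\neq b$. So $S|_{X^\circ}$ is a sheaf of commutative algebras. Let $\Sigma=\Gamma(X^\circ,S)$.

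Fix $a\ne b$ and $i,j\ge0$, and put $M=F^a_i+F^b_j$. The modules $M$, $S$ and $S/M$ have increasing exhaustive filtrations whose quotients are $R$ or modules $\omega_c^{[n]}$. Since $Y$ has codimension at least two, (2.1) gives $H^0_Y(S)=H^0_Y(S/M)=0$. Hence
$$S\subset\Sigma,\qquad S\cap\Gamma(X^\circ,M)=M,\qquad F_i^aF_j^b\subset\Gamma(X^\circ,M).\tag{3.1}$$
The last inclusion holds because at each point of $X^\circ$ one of the two factors equals $R$.

Any algebra structure on $S$ that extends those of the $S_a$ agrees with ours over $X^\circ$. It is therefore unique, and it exists exactly when $S$ is a subring of $\Sigma$.

We shall use the following observation:
$$y\in I_a^*,\quad y'\in I_b^*,\quad yI_a\subset I_b,\quad y'I_b\subset I_a\quad\Longrightarrow\quad yy'\in R.\tag{3.2}$$
Indeed, off $V(I_a)$ the element $y$ is a section of $I_b$, so $yy'$ is a section of $R$. The same holds off $V(I_b)$, and $\Gamma(X^\circ,R)=R$.

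**Sufficiency of (P).** We first prove (1.1) after localising at a prime $\mathfrak p$ of height at most two. This is clear unless $\mathfrak p\supset I_a+I_b$. In that case, (P) provides lifts $y,y'$ of generators of $\omega_a,\omega_b$ that satisfy the hypotheses of (3.2). By (2.2),
$$F^a_i=\sum_{k\le i}Ry^k,\qquad F^b_j=\sum_{l\le j}Ry'^{\,l}.$$
Since $yy'\in R$, each product $y^ky'^{\,l}$ lies in $Ry^{k-l}$ or in $Ry'^{\,l-k}$. This proves (1.1) at $\mathfrak p$.

Now let $x\in F^a_i$ and $x'\in F^b_j$ over the original ring. By the case just treated, the class of $xx'$ in $\Gamma(X^\circ,M)/M$ is supported on a closed set $Y'\subset Y$ of codimension at least three. We have $H^0_{Y'}(\Gamma(X^\circ,M))=0$, and $H^1_{Y'}(M)=0$ by (2.1). So the class is zero. This proves (1.1), and hence $S$ is a subring of $\Sigma$.

**Necessity of (P).** If $S$ is a subring of $\Sigma$, then (3.1) gives (1.1). Localise at a prime of height two containing $I_a+I_b$, and let $y,y'$ lift generators of $\omega_a,\omega_b$. By (1.1) there is $c\in R$ with $(y+c)y'\in I_a^*$. For $r\in I_a$, the element $r(y+c)$ of $R$ therefore multiplies $y'$ into $R$. So it lies in $\operatorname{ann}\omega_b=I_b$. Thus $y+c$ is the homomorphism required by (P).

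**Equations.** Generate each $S_a$ by lifts of homogeneous generators of $G_a$, and give a lift of degree $i\geq1$ the weight $i$. For generators $x\in F_i^a$ and $x'\in F_j^b$ with $a\ne b$, write $xx'=u+u'$ with $u\in F_i^a$ and $u'\in F_j^b$. Let $S'$ be the quotient of $\bigotimes_aS_a$ by these relations.

Since $\max(i,j)<i+j$, a monomial that involves two different factors equals in $S'$ a combination of monomials of smaller weight. So the natural $R$-linear map $S\to S'$ is onto. Its composite with the algebra map $S'\to S$ is the identity. Hence $S'=S$. ∎

## 4. The Gorenstein property: proof of Theorem 1(2) and (4)

Put $F_n=\sum_aF^a_n$ and $A=\bigoplus_n F_nt^n\subset S[t]$. By (1.1),
$$G:=A/tA=R\oplus N,\qquad N=\bigoplus_aN_a,\qquad N_aN_b=0\quad(a\neq b).$$
In particular $A$ is finitely generated over $R$. We shall prove that $A$ is CM and that its canonical module is the ideal $A_+$ of elements of positive degree.

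Choose a graded surjection $P=R[x_0,\dots,x_e]\to A$ with $\deg x_i>0$ and $x_0\mapsto t$. Set
$$\Omega=P\Bigl(-\sum_i\deg x_i\Bigr),\qquad M^\vee=\operatorname{Ext}^{e+1}_P(M,\Omega),\qquad W=\operatorname{Ext}^e_P(A,\Omega).$$
We use standard duality over the Gorenstein ring $P$ [BH, §§3.3, 3.5]. A finite module $M$ has $\operatorname{Ext}^i_P(M,P)=0$ for all $i\ne c$ exactly when it is CM and all its minimal primes have height $c$. If $M$ is also a quotient ring of $P$, then $\operatorname{Ext}^c_P(M,P)$ is locally its canonical module.

**Step 1: $A$ is CM.** Let $\mathfrak Q\subset P$ be a minimal prime of $N_a$. It contracts to an associated prime $\mathfrak p$ of the $R$-module $N_a$, and $\mathfrak p$ has height one. Since $(N_a)_{\mathfrak p}=y\,(R/I_a)_{\mathfrak p}[y]$, we have $(P/\mathfrak Q)_{\mathfrak p}=k(\mathfrak p)[y]$. So $\operatorname{ht}\mathfrak Q=e+1$.

By admissibility, $\operatorname{Ext}^i_P(N,\Omega)=0$ for $i\ne e+1$. The Koszul complex gives the same vanishing for $R$, and shows that $R^\vee=R$ in degree zero. The vanishing therefore holds for $G$, and
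$$0\to R\to G^\vee\to N^\vee\to0\tag{4.1}$$
is exact.

Now use the sequence $0\to A(-1)\xrightarrow{t}A\to G\to0$. For $i\ne e$, multiplication by $t$ is surjective on $\operatorname{Ext}^i_P(A,\Omega)$, so this finite graded module is zero. Hence $A$ is CM with canonical module $W$. The same long exact sequence shows that $t$ is regular on $W$ and that $W/tW=G^\vee(-1)$.

**Step 2: a map $A_+\to W$.** Choose $\theta\in W_1$ whose class $\bar\theta$ is the element $1\in R$ in (4.1). Then $A_+\theta\subset tW$. So
$$\psi\colon A_+\to W,\qquad \psi(x)=x\theta/t$$
is a well-defined $A$-linear map of degree zero, and $\psi(t)=\theta$. Modulo $t$ it gives a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
0&\to&Rt&\to&A_+/tA_+&\to&N&\to&0\\
&&\downarrow{\scriptstyle\cong}&&\downarrow&&\downarrow{\scriptstyle\bar\psi}\\
0&\to&R\bar\theta&\to&W/tW&\to&N^\vee(-1)&\to&0.
\end{array}$$

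**Step 3: $\bar\psi$ is diagonal.** Let $r\in R$ lie in no minimal prime of $I_b$. Then $r$ is regular on $N_b$, so $N_b/rN_b$ has codimension at least $e+2$ in $P$. Hence $(N_b/rN_b)^\vee=0$, and $r$ is regular on $N_b^\vee$.

For $a\ne b$, prime avoidance lets us choose such an $r$ in $I_a$. Since $I_a$ kills $N_a$, we get $\operatorname{Hom}(N_a,N_b^\vee)=0$. So $\bar\psi$ is a direct sum of maps $\bar\psi_a\colon N_a\to N_a^\vee(-1)$. Choosing $r$ in the ideal of $Z_b$ instead gives
$$H^0_{Z_b}(N_b^\vee)=0.\tag{4.2}$$

**Step 4: $\bar\psi_a$ has a left inverse in degree one.** Let $w\in N_a^\vee(-1)$ have degree one, and lift it to $\tilde w\in(W/tW)_1$. Since $I_aw=0$, there is a unique $\varphi\in I_a^*$ with
$$r\tilde w=\varphi(r)\bar\theta\qquad(r\in I_a).$$
The class $\lambda(w)$ of $\varphi$ in $\omega_a$ does not depend on the lift, and $\lambda$ is $R$-linear. For any $\varphi\in I_a^*=F_1^a$ and $r\in I_a$ we have
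$$r\psi(\varphi t)=\psi(\varphi(r)t)=\varphi(r)\theta.$$
So $\lambda\bar\psi_a$ is the identity of $\omega_a$.

**Step 5: $\bar\psi_a$ is an isomorphism.** First localise $R$ at a point of $U_a\cap V(I_a)$. Then $D=R/I_a$ is Gorenstein local, and $N_a\cong D[y](-1)$, where $D[y]=G_a/I_aG_a$ is a graded quotient of $P$. In the exact sequence
$$0\to D[y]^\vee\xrightarrow{\,y\,}D[y]^\vee(1)\to\operatorname{Ext}^{e+2}_P(D,\Omega)\to0,$$
the last term is $\operatorname{Ext}^1_R(D,R)\cong D$, in degree zero. Hence $D[y]^\vee\cong D[y](-1)$, and so $N_a^\vee(-1)\cong D[y](-1)$.

Thus $\bar\psi_a$ is multiplication by an element of $D$. By Step 4 this element is a unit. Off $V(I_a)$ both modules vanish, so $\bar\psi_a$ is an isomorphism over all of $U_a$.

Over the original ring, $N_a=\Gamma(U_a,N_a)$. So the composite
$$N_a\xrightarrow{\bar\psi_a}N_a^\vee(-1)\to\Gamma(U_a,N_a^\vee(-1))$$
is bijective. The second map is injective by (4.2). Hence $\bar\psi_a$ is bijective.

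**Step 6: conclusion.** We have shown that $\psi$ is an isomorphism modulo $t$. By the graded Nakayama lemma, $\psi$ is onto. Since $t$ is regular on $W$, we also get $\ker\psi=t\ker\psi$, so $\ker\psi=0$. Thus $W\cong A_+$.

After inverting $t$, the canonical module of the CM ring $A[t^{-1}]=S[t,t^{-1}]$ is free of rank one. So $S[t,t^{-1}]$ is Gorenstein, and hence so is $S$.

The minimal primes of $A$ have height $e$ in $P$, so $\dim S+1\le\dim A\le\dim R+1$. For algebras of finite type over a field, the inclusion $R\subset S$ gives $\dim R\le\dim S$. This proves (2).

In the situation of (4), all the objects above have a second grading, induced by that of $R$. In it, $t$ and $\theta$ have degree zero, and $x_1,\dots,x_e$ can be chosen of positive degree. So $\psi$ induces a graded isomorphism $S\cong W/(t-1)W$. With $P'=P/(x_0-1)$ we have
$$W/(t-1)W=\operatorname{Ext}^e_{P'}(S,\Omega\otimes_P P').$$
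The graded canonical module of $P'$ is $(\Omega\otimes_P P')(\kappa)$. Hence that of $S$ is $S(\kappa)$. ∎

## 5. One divisor at a time: proof of Theorem 1(3)

We omit the index $m$ from $I_m,\omega_m,B_m,Z_m,U_m$. By part (2), $T$ is Gorenstein. By (1.1), the modules $E_n=T+F^m_n$ form a multiplicative filtration of $S$ by $T$-modules. Its quotients are $E_n/E_{n-1}=\omega^{[n]}$, and $J=\operatorname{ann}_T(E_1/T)$. Hence
$$R/I\subset T/J\subset\operatorname{End}_R(\omega)=B,$$
with equalities over $U$.

The associated primes of $T/J$ lie over minimal primes $\mathfrak p$ of $I$. At such primes $T_{\mathfrak p}=R_{\mathfrak p}$, so they have height one in $T$. Let $Z'$ be the set of primes of $T$ that contain $J$ and lie over $Z$. By Lemma 2.1, it has codimension at least three. Since $T/J$ is Gorenstein off $Z'$, the ideal $J$ is a divisor ideal.

**Claim.** *Multiplication gives an isomorphism $E_1\to J^*=\operatorname{Hom}_T(J,T)$.*

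The sequence $0\to I^*\to E_1\to T/R\to0$ shows that each associated prime of the $R$-module $E_1$ is a minimal prime of $R$ or of some $I_a$ with $a<m$. So $I$ contains a nonzerodivisor on $E_1$, and the map is injective.

Its cokernel is that of the injection $\omega\to J^*/T$. By Lemma 2.2(1) applied to $J$, the target is a finite $R$-module whose associated primes have height one. By (2.1), the cokernel therefore has no nonzero section supported in codimension at least three. So we may assume that $R$ is local of dimension at most two.

Discard the unit ideals among $I_1,\dots,I_{m-1}$. If $I=R$, or if none of these ideals remains, the claim is trivial. Otherwise $\dim R=2$, and we adapt an argument from [NP]. By (P), choose for each $a<m$ a lift $y_a$ of a generator of $\omega_a$ with $y_aI_a\subset I$. By (P) and (3.2), $y_a$ multiplies some lift of a generator of $\omega$ into $R$. So $y_a\in J$.

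Put $T_a=R+\sum_{b\ne a,\,b<m}S_b$. By (1.1), $y_aT_a\subset T_a+Ry_a$. The induced map
$$y_a\colon T/T_a\to T/(T_a+Ry_a)\tag{5.1}$$
is the map $S_a/R\to S_a/F_1^a$. It is bijective, because it is bijective on graded pieces.

Let $f\in J^*$. Choose $h_a\in S_a$ with $y_ah_a\equiv f(y_a)$ modulo $T_a+Ry_a$. After subtracting multiplication by $\sum_a h_a$ from $f$, we may assume that $f(y_a)\in T_a+Ry_a$ for every $a$. For $r\in I$ we have $y_af(r)=rf(y_a)$, so (5.1) gives $f(r)\in\bigcap_aT_a=R$.

Hence $f$ agrees on $I$ with multiplication by an element of $I^*$. Since $I$ contains a nonzerodivisor on $T$, the two maps agree on $J$. This proves the claim.

The multiplication map $\omega^{\otimes_Tn}\to\omega^{[n]}$ is an isomorphism over $U$. So $J\omega^{[n]}$ vanishes over $U$, and hence vanishes. Thus the map is an isomorphism off $Z'$. By (2.3) and induction, so is $\operatorname{Sym}_T^nJ^*\to E_n$.

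Finally, for $i\le1$ we have $H^i_{Z'}(T)=0$ and $H^i_{Z'}(\omega^{[n]})=H^i_Z(\omega^{[n]})=0$. Therefore
$$E_n=\Gamma(\operatorname{Spec}T\setminus Z',\operatorname{Sym}_T^nJ^*).$$
By Lemma 2.2(3), $S=\operatorname{Un}(J)$. ∎

**Remark 5.1.** In the setting of [NP], write $y_a\in S$ for $\varphi_a$. By (3.2), the product $(y_a+C_{ab})(y_b+C_{ba})$ lies in $R$; it is their element $A_{ab}$. Theorem 1(1) then identifies $S$ with their ring. The ideal $J$ contains $I_m$ and all $y_a+C_{am}$. These generate $J$, because $T=R[y_1,\dots,y_{m-1}]$ and $J\cap R=I_m$. Their homomorphism $\Phi$ is multiplication by $y_m$. So all three parts of [NP, Theorem 2.3] follow.

## 6. Admissible ideals: proof of Theorem 2

To check that $N$ is CM, we may assume that $R$ is local and work at the graded maximal ideal of $G$. Generation in degree one is also a local question.

**Case (a).** For any divisor ideal, $B/(R/I)$ is supported on $Z$. Hence
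$$\operatorname{Ext}^1_R(B,R)=\omega.\tag{6.1}$$
Suppose that $\omega$ is invertible over $B$. Its tensor powers over $B$ have depth at least two along $Z$, so they equal the $\omega^{[n]}$. If $R$ is local, then $B$ is semilocal, and
$$N=yB[y]\qquad\text{with }\deg y=1.\tag{6.2}$$
So $G$ is generated in degree one and $I$ is full.

Now let $B$ be Gorenstein. By Lemma 2.1 it is a CM $R$-module of codimension one. By (6.1), $\omega$ is its canonical module, hence invertible. In (6.2), $y$ is regular on $N$ and $N/yN\cong B$. So $N$ is CM.

By Lemmas 2.1 and 2.2(3), any finite birational Gorenstein extension of $R/I$ that is an isomorphism in codimension one equals $B$. This applies to the normalisations in [P1, §2.1] and [R2, §1], that is, to types II and IV.

**Case (b).** We use the theorem of Herzog, Simis and Vasconcelos [HSV]:

> Let $D$ be a CM local ring. Let $\mathfrak b$ be a strongly CM ideal of positive height with $\mu(\mathfrak b_{\mathfrak p})\le\dim D_{\mathfrak p}$ for all primes $\mathfrak p\supset\mathfrak b$. Then $\operatorname{Sym}\mathfrak b=\bigoplus_n\mathfrak b^n$, and this ring is CM.

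The reduction to this theorem follows Huneke [Hu]. By (a), we may assume that $R$ is local and that $D=R/I=Q/\mathfrak l$, with $\mathfrak l$ geometrically linked to a strongly CM ideal $\mathfrak h$. Let $\mathbf h$ be a generating set of $\mathfrak h$.

For a nonzerodivisor $x\in\mathfrak h$, there are exact sequences
$$0\to H_i(\mathbf h;Q)\to H_i(\mathbf h;Q/x)\to H_{i-1}(\mathbf h;Q)\to0.$$
So we may factor out the linking regular sequence and assume that $\mathfrak l\cap\mathfrak h=0$. By linkage, $D$ and $\mathfrak l$ are maximal CM $Q$-modules, and
$$\omega\cong\operatorname{Hom}_Q(D,Q)=\mathfrak h\cong\mathfrak b:=\mathfrak hD.$$
The ideal $\mathfrak b$ has positive height because the link is geometric.

Let $K$ be the Koszul complex of $\mathbf h$ over $Q$. Since $\mathfrak l\cap\mathfrak h=0$, the subcomplex $\mathfrak lK$ has zero differential and injects into the homology of $K$. This gives exact sequences
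$$0\to\mathfrak lK_i\to H_i(\mathbf h;Q)\to H_i(\mathbf h;D)\to0.$$
So each nonzero $H_i(\mathbf h;D)$ has depth at least $\dim D-1$. Its dimension is at most $\dim D-1$, so $\mathfrak b$ is strongly CM. By the quoted theorem, $C=\operatorname{Sym}_D\omega$ is CM of dimension $\dim D+1$.

Let $\mathfrak p\in Z$. The ring $C_{\mathfrak p}$ has dimension $\operatorname{ht}\mathfrak p$, and $C_{\mathfrak p}/\mathfrak pC_{\mathfrak p}$ is a polynomial ring in $\mu(\omega_{\mathfrak p})$ variables. Hence
$$\operatorname{grade}\mathfrak pC_{\mathfrak p}=\operatorname{ht}\mathfrak p-\mu(\omega_{\mathfrak p})\ge2.$$
Thus each $C_n$ has depth at least two along $Z$, and $C_n=\omega^{[n]}$. So $G$ is generated in degree one. The sequence
$$0\to N\to C\to D\to0\tag{6.3}$$
shows that $N$ is CM.

We check that (b) contains the generic type III of [P2]. There $R/I$ is the quotient of a polynomial ring by $(Mz,\det M)$, where $M$ is a generic square matrix and $z$ is a generic vector. This ideal is geometrically linked to the complete intersection $(z)$, and $\omega\cong(z)/(Mz)$. For $k\geq2$, the module $\omega$ needs $k$ generators exactly where $z=0$ and $M$ has corank $k$. That locus has codimension $k^2+1\ge k+2$ in $X$, as required.

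**Case (c).** Let the scroll be $\mathbb P(\bigoplus_{i=1}^r\mathcal O(a_i))$, with $r\ge2$ and all $a_i\ge1$. Its canonical class is $-rH+(\delta-2)f$, where $H$ is the hyperplane class, $f$ is a fibre and $\delta=\sum a_i\ge2$. So the canonical algebra of the cone is spanned by the monomials
$$u^\alpha v^\beta x_1^{\gamma_1}\cdots x_r^{\gamma_r}y^n\qquad\text{with}\quad\alpha+\beta=\sum_i a_i\gamma_i+n(\delta-2).$$
It is generated by its parts with $n\le1$. It is a normal affine semigroup ring, and such rings are CM by Hochster's theorem [Ho]. Conclude by (6.3).

**Case (d).** Some $\omega^{[r]}$ is invertible, so $G$ is finitely generated. Canonical singularities are Gorenstein in codimension two, so $Z$ has codimension at least four in $X$. On a variety with canonical singularities, the sheaf of any $\mathbb Q$-Cartier Weil divisor is CM [KoM, Corollary 5.25]. Hence all $\omega^{[n]}$ are CM, and $H^2_Z(\omega^{[n]})=0$. By Lemma 2.2(4), $I$ is full.

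Locally, a generator $y$ of $\omega^{[r]}$ is regular on $N$, and $N/yN=\bigoplus_{n=1}^r\omega^{[n]}$ is CM. So $N$ is CM. ∎

*Proof of Corollary 3.* Condition (P) is vacuous, so $S$ is Gorenstein by Theorems 1 and 2. It is generated by the $I_a^*$, and it is torsion-free by the argument of Remark 2.3. Hence $S=R[I_1^{-1},\dots,I_m^{-1}]$. ∎

## 7. Sharpness

*Proof of Theorem 4.* The ideals are full by (6.2). If all $B_a$ are Gorenstein, then $S$ is Gorenstein by Theorems 1 and 2. It remains to show that if $S$ is CM, then every $B_a$ is Gorenstein. As in [PR, P1], we cut by an unprojection variable.

We may assume that $R$ is local of dimension $d$, and we discard the unit ideals. Let $\mathcal K$ be the total quotient ring of $R$. The associated primes of $F_1=\sum_a I_a^*$ have height at most one. At such a prime $F_1$ is $R$ or some $I_a^*$, hence torsion-free. So $F_1\subset\mathcal K$.

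Choose $y\in F_1$ whose component in each $\omega_a$ generates $\omega_a$ over $B_a$. By prime avoidance there is $c\in R$ lying in exactly those minimal primes of $R$ at which $y$ is a unit. Replacing $y$ by $y+c$, we may assume that $y$ is a unit of $\mathcal K$.

By (6.2), the map $y\colon S/R\to S/F_1$ is bijective on graded pieces, hence bijective. The snake lemma shows that $y$ is regular on $S$ and that
$$S/yS\cong F_1/Ry\subset\mathcal K/Ry\cong\mathcal K/R.$$
So $S/yS$ is a CM ring, finite over $R$, whose associated primes over $R$ have height one. By Lemma 2.1, it is zero or has depth $d-1$ over $R$.

It follows that $F_1$ has depth at least $d-1$. Hence so does $F_1/R\cong\bigoplus_aB_a$. Thus each $B_a$ is CM. By (6.1) its canonical module is the invertible module $\omega_a$, so $B_a$ is Gorenstein. ∎

**Example.** Without (P), adjoining all the unprojection variables need not give a Gorenstein ring, even in type I. Let
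$$R=k[x,u,z,p,q]/(xp-uzq),\qquad I_1=(x,u),\qquad I_2=(x,z).$$
The ring $R$ is normal, both $R/I_a$ are polynomial rings, and $\operatorname{ht}(I_1+I_2)=2$. With $s=q/x$ we have $I_1^{-1}=R+Rzs$, $I_2^{-1}=R+Rus$ and $p=uzs$. Therefore
$$R[I_1^{-1},I_2^{-1}]=k[x,u,z,xs,us,zs].$$
This is the Segre ring of $\mathbb P^2\times\mathbb P^1$, which is not Gorenstein. So the bound three in Corollary 3 cannot be lowered.
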